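\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\exc}{\mathrm{exc}}
\title{Turning sparse random graphs into cover graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c(G)$ be the least number of edges whose deletion turns a graph $G$ into the cover graph, or undirected Hasse diagram, of a partially ordered set. We study this parameter for the random graph $G(n,p)$ with $np\le n^{o(1)}$. We prove that triangles are the only obstruction up to a sharp threshold, located at $np=2\ln n\ln\ln n/\ln\ln\ln n$, and we find the asymptotic value of $c(G(n,p))$ above it. The threshold was previously known only to lie between the orders $\ln n$ and $(\ln n)^3/\ln\ln n$.
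\end{abstract}

\section{Introduction}

Let $P$ be a finite partially ordered set. An element $y$ \emph{covers} an element $x$ if $x<y$ and no $z$ satisfies $x<z<y$. The \emph{cover graph} of $P$ has the elements of $P$ as vertices, two of them being adjacent if one covers the other. The problem of deciding which graphs arise in this way goes back to Ore \cite{Ore}. A cover graph has no triangles, and every graph whose chromatic number is smaller than its girth is a cover graph. On the other hand, Ne\v{s}et\v{r}il and R\"odl \cite{NR} found graphs of arbitrarily large girth that are not cover graphs, and recognising cover graphs is NP-hard \cite{Br,NR2}.

For a graph $G$, let $c(G)$ be the least number of edges whose deletion leaves a cover graph. This parameter was introduced by Bollob\'as, Brightwell and Ne\v{s}et\v{r}il \cite{BBN}, who studied it for the binomial random graph $G(n,p)$. Write $d=np$. They proved that a positive proportion of the edges must be deleted if $d\ge n^{\eta}$ for a fixed $\eta>0$, whereas $c(G(n,p))=o(nd)$ if $d=n^{o(1)}$. In the first range R\"odl and Thoma \cite{RT} found the proportion: for a fixed integer $l\geq 2$ it tends to $1/l$ when $n^{1/l}\ll d\ll n^{1/(l-1)}$.

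The second range was considered by Bohman, Frieze, Ruszink\'o and Thoma \cite{BFRT}. They showed that it is enough to destroy the triangles as long as $d$ is below a certain constant multiple of $\ln n$, and that this is no longer enough once $d$ exceeds a constant multiple of $(\ln n)^3/\ln\ln n$. These results leave open where the transition takes place, whether it is sharp, and how large $c(G(n,p))$ is afterwards.

Here we answer all three questions. Put
$$d^*=d^*(n)=\frac{2\ln n\,\ln\ln n}{\ln\ln\ln n}.$$
The function $\varphi(x)=1-x+x\ln x$ decreases continuously from $1$ to $0$ on $[0,1]$. Let $\theta:[0,1]\to[0,1]$ be its inverse, so that $\theta(1)=0$ and $\theta(0)=1$.

\begin{theo}\label{main}
Fix $\epsilon>0$, and let $G=G(n,p)$ and $d=np$. Then with high probability
$$c(G)=\left\{\begin{array}{ll}
\textrm{the number of triangles in }G, & d\le(1-\epsilon)d^*,\\[2mm]
\displaystyle\Big(\theta(d^*/d)+o(1)\Big)\,\frac{\ln(d/\ln n)}{\ln n}\cdot\frac{nd}{2},\quad & d^*\le d\le n^{o(1)}.
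\end{array}\right.$$
\end{theo}

Thus $c(G)$ is polylogarithmic in $n$ at $d=(1-\epsilon)d^*$, and has order $n\ln\ln n$ at $d=(1+\epsilon)d^*$. For $d^*\ll d\le n^{o(1)}$, the proportion of edges to be deleted is asymptotic to $\ln(d/\ln n)/\ln n$. We also obtain the threshold at which a random triangle-free graph ceases to be a cover graph.

\begin{coro}\label{tf}
Fix $\epsilon>0$, and let $H$ be distributed as $G(n,p)$ conditioned on having no triangles. Then
$$\Pr[H\textrm{ is a cover graph}]=\left\{\begin{array}{ll}
1-o(1), & d\le(1-\epsilon)d^*,\\
o(1), & (1+\epsilon)d^*\le d\le n^{o(1)}.
\end{array}\right.$$
\end{coro}

All asymptotic notation refers to $n\to\infty$, and inequalities are claimed only for large $n$. We write $f\ll g$ for $f=o(g)$, and $f\sim g$ for $f=(1+o(1))g$. An event holds \emph{with high probability} (whp) if its probability tends to $1$. The numbers of vertices and edges of a graph $J$ are $v(J)$ and $e(J)$. We abbreviate $L_1=\ln n$, $L_2=\ln\ln n$ and $L_3=\ln\ln\ln n$.

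\section{The general setting}

We shall work with orderings of the vertex set in place of partial orders.

\medskip
\noindent{\bf Definition}: Let $\prec$ be a linear order on the vertices of a graph. A path $v_1\ldots v_h$ is \emph{monotone} if $v_1\prec\dots\prec v_h$. A \emph{monotone cycle} is a monotone path with $h\ge3$, together with the edge $v_1v_h$.

\medskip
A graph is a cover graph if and only if it has a linear order with no monotone cycle. Indeed, any linear extension of a poset is such an order for its cover graph. Conversely, given such an order, declare $u<v$ when $u\neq v$ and a monotone path leads from $u$ to $v$. The covering pairs of this poset are exactly the edges. In particular, subgraphs of cover graphs are cover graphs. A triangle is monotone in every order, and our first result says that all other monotone cycles can be avoided simultaneously.

\begin{theo}\label{below}
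If $\epsilon>0$ is fixed and $d\le(1-\epsilon)d^*$, then whp $G(n,p)$ has a linear order in which every monotone cycle is a triangle.
\end{theo}

Above the threshold we may pass to subsequences, and so assume that
\begin{equation}\label{range}
d^*\le d\le n^{o(1)}\qquad\textrm{and}\qquad d^*/d\to a\in[0,1].
\end{equation}
In this range set
$$\ell=\frac{L_1}{\ln(d/L_1)},\qquad D=\frac d\ell .$$
Since $\ln(d/L_1)\ge(1-o(1))L_3$, we have
\begin{equation}\label{par}
\ell\to\infty,\qquad \ell=o(L_1),\qquad D\ge(2-o(1))\frac{d}{d^*}L_2 .
\end{equation}
If $a>0$, then moreover $\ell\sim L_1/L_3$ and $D\sim2L_2/a$.

\begin{theo}\label{lower}
Assume (\ref{range}). For every fixed $\epsilon>0$, whp $c(G(n,p))\ge(\theta(a)-\epsilon)nD/2$.
\end{theo}

\begin{theo}\label{upper}
Assume (\ref{range}). For every fixed $\epsilon>0$, whp $c(G(n,p))\le(\theta(a)+\epsilon)nD/2$.
\end{theo}

For $d\le d^*$ whp no two triangles share an edge, as $n^4p^5=o(1)$. Hence these three theorems together give Theorem \ref{main}.

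We use the following Chernoff bounds (see \cite{JLR}). If $X$ is binomial with mean $\mu$, $0\le x\le1$ and $y>0$, then
$$\Pr[X\le x\mu]\le e^{-\varphi(x)\mu},\quad \Pr[X\ge2\mu+y]\le e^{-y},\quad \Pr[|X-\mu|\ge y]\le2e^{-y^2/(2\mu+y)}.$$
We also use the bounded differences inequality \cite{McD}. If a graph parameter $Y$ changes by at most $B$ when the edges at one vertex are altered, then in $G(n,p)$
\begin{equation}\label{bd}
\Pr[|Y-E[Y]|\ge y]\le2e^{-2y^2/(nB^2)}.
\end{equation}

\begin{lemma}\label{typ}
If $L_1\ll d\le n^{o(1)}$, then whp $G(n,p)$ has the following properties.
\begin{enumerate}
\item[(i)] The maximum degree is at most $2d$.
\item[(ii)] Every set of $u$ vertices, $1\le u\le n/d^3$, spans fewer than $2u$ edges.
\item[(iii)] For all nonempty vertex sets $S\subseteq T$, at most $2p|S||T|+4|T|\ln(en/|T|)$ of the edges inside $T$ meet $S$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} Property (i) fails with probability at most $2ne^{-d/3}$. Property (ii) fails with probability at most
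$$\sum_{1\le u\le n/d^3}\left[\frac{en}{u}\Big(\frac{eup}{4}\Big)^2\right]^u\le\sum_{u\ge1}(2/d)^u=o(1).$$
In (iii) there are at most $(en/u)^{2u}$ pairs $S\subseteq T$ with $|T|=u$, and each violates the bound with probability at most $(en/u)^{-4u}$. Finally, $\sum_{u=1}^n(en/u)^{-2u}=o(1)$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{tf}.} The conclusion of Theorem \ref{below} and the absence of triangles are both decreasing events. The first assertion therefore follows from Harris' inequality (see \cite{JLR}).

For the second, let $Y$ be the least number of vertices whose removal from $G=G(n,p)$ leaves a cover graph. By Theorem \ref{main} and Lemma \ref{typ}(i), whp $Y\ge c(G)/(2d)\ge n/L_1$. So (\ref{bd}) with $B=1$ gives $\Pr[Y=0]\le\exp(-\Omega(n/L_1^2))$. This is negligible compared with the probability that $G$ is triangle-free, which by Harris' inequality is at least $(1-p^3)^{\binom n3}\ge e^{-d^3}$. \hfill$\Box$

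\medskip
Theorems \ref{below}, \ref{lower} and \ref{upper} are proved in Sections 3, 4 and 5 respectively. The three sections are independent of each other, and each fixes its own auxiliary parameters.

\section{Below the threshold}

The property in Theorem \ref{below} is decreasing, so we assume that $0<\epsilon<1$ and $d=(1-\epsilon)d^*$. In particular $\ln d\sim L_2$. Let $G=G(n,p)$.

The classical way to obtain a cover graph is to order the vertices according to a proper colouring. With an almost optimal colouring one expects about $n^{1-\epsilon}$ monotone cycles, and we shall destroy them by moving a few vertices to the top of the order. To do so we need to know that these cycles do not form large clusters, although the colouring depends on the graph. We therefore construct the colouring while exposing only a small proportion of the pairs. The starting point is the following result \cite{Lu}.

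\begin{theo}[\L uczak]\label{luc}
If $Np\to\infty$ and $p\to0$, then whp $\chi(G(N,p))\sim Np/(2\ln(Np))$.
\end{theo}

Let $t=\lceil L_2\rceil$, and fix a partition of $[n]$ into sets $V_1,\ldots,V_t$ of size at most $N=\lceil n/t\rceil$. Let $G_0$ be the union of the graphs $G[V_i]$. By Theorem \ref{luc} there is an integer $r_0\sim d/(2tL_2)$ such that each $G[V_i]$ is $r_0$-colourable with probability at least $1/2$. Put
$$r=r_0+4,\qquad k=rt,\qquad w=3\ln d,\qquad g=\left\lfloor\frac{L_1}{L_2\sqrt{L_3}}\right\rfloor .$$
Then
\begin{equation}\label{par3}
k\sim(1-\epsilon)\frac{L_1}{L_3},\qquad w^k=n^{1-\epsilon+o(1)},\qquad r=o(g),\qquad d^{\,g}=n^{o(1)}.
\end{equation}

\begin{lemma}\label{inner}
Whp $G_0$ has the following properties.
\begin{enumerate}
\item[(a)] Every $G[V_i]$ is $r$-colourable, and has no independent set of more than $w/p$ vertices.
\item[(b)] The maximum degree of $G_0$ is at most $2d$.
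\item[(c)] No connected subgraph of $G_0$ on at most $g$ vertices has more edges than vertices, and at most $d^{\,g+1}$ vertices lie on cycles of $G_0$ of length at most $g$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} For the colourability we use the concentration argument of Shamir and Spencer \cite{SS} and \L uczak \cite{Lu2}. Let $Y_i$ be the least number of vertices whose removal makes $G[V_i]$ $r_0$-colourable. Since $\Pr[Y_i=0]\ge1/2$, inequality (\ref{bd}) gives $E[Y_i]=O(\sqrt n)$, and then shows that whp $Y_i\le n^{2/3}$ for all $i$. By Lemma \ref{typ}(ii), the removed vertices of each $V_i$ span a $3$-degenerate graph, so four more colours suffice.

With $u=\lfloor w/p\rfloor+1$, the expected number of independent $u$-sets in $G$ is at most $[(ed/w)e^{-(w-1)/2}]^u=o(1)$. This proves (a), and (b) follows from Lemma \ref{typ}(i).

The expected number of connected subgraphs of $G$ with $j$ vertices and $j+1$ edges is at most $\binom nj j^{j+2}p^{j+1}\le j^2(ed)^jp$. The sum of these bounds over $j\le g$ is $n^{-1+o(1)}$. The expected number of vertices on cycles of length at most $g$ is at most $\sum_{j\le g}d^j/2\le d^{\,g}$. Markov's inequality now gives (c). \hfill$\Box$

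\medskip
From now on we condition on a graph $G_0$ with these properties. The pairs joining different sets $V_i$ are still edges independently with probability $p$. Fix a proper colouring $\sigma:[n]\to[k]$ of $G_0$ such that
$$\sigma(v)\equiv i\pmod t\qquad\textrm{for all }v\in V_i.$$
Whatever the remaining edges are, $\sigma$ is a proper colouring of $G$, with classes of size at most $w/p$.

A path is \emph{$\sigma$-monotone} if $\sigma$ strictly increases along it from one end to the other. Every single edge of $G$ is such a path. Because the colours of the sets $V_i$ are interleaved, a $\sigma$-monotone path contains fewer than $r$ edges of $G_0$. The \emph{excess} of a graph $J$ is $\exc(J)=e(J)-v(J)$.

\begin{lemma}\label{unions}
For every fixed $b$, whp every nonempty subgraph $J$ of $G$ that is a union of at most $b$ $\sigma$-monotone paths satisfies
$$\exc(J)<\Big(1-\frac\epsilon2\Big)\frac{v(J)}{k}.$$
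\end{lemma}

\noindent{\bf Proof.} A \emph{pattern} is a nonempty graph with vertices labelled from $[k]$ that is a union of at most $b$ paths with strictly increasing labels. Each label appears on at most $b$ vertices. A pattern is described by saying, for every path and every label, which vertex with this label the path visits, if any. So up to isomorphism there are at most $(b+1)^{bk}=n^{o(1)}$ patterns.

Fix a pattern $J$ whose excess $z$ satisfies $z\ge(1-\epsilon/2)v(J)/k$. In particular $z\ge1$. We bound the expected number of copies of $J$ in $G$ on which $\sigma$ agrees with the labels.

Call an edge of $J$ \emph{inner} if the labels of its ends are congruent modulo $t$, and \emph{outer} otherwise. In a copy, inner edges are edges of $G_0$, while outer edges join different sets $V_i$. Let $J_0$ be the spanning subgraph of $J$ formed by the inner edges. It has fewer than $br$ edges, and $br\le g$. By (c) we may therefore assume that every component of $J_0$ is a tree (possibly a single vertex) or is unicyclic. Let there be $x$ trees and $y$ unicyclic components. Then $e(J_0)=v(J)-x$, so $J$ has $x+z$ outer edges. As $J$ has at most $b$ components, its cycle space has dimension at most $z+b$, and so $y\le z+b$.

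Choose a root in every component of $J_0$, on the cycle if there is one. The root of a tree has at most $w/p$ possible images, since its colour is prescribed. The root of a unicyclic component has at most $d^{\,g+1}$, by (c). There are at most $br$ other vertices, and by (b) they can then be placed in at most $(2d)^{br}$ ways. By (\ref{par3}) and $z\ge1$, the expected number of copies is at most
$$(w/p)^x\,d^{(g+1)(z+b)}\,(2d)^{br}\,p^{x+z}\le w^{v(J)}\,n^{-(1-o(1))z},$$
where $o(1)$ does not depend on $J$. Furthermore,
$$w^{v(J)}\le(w^k)^{z/(1-\epsilon/2)}\le n^{(1-\epsilon/2+o(1))z}.$$
The expectation is thus at most $n^{-\epsilon/3}$, and a union bound over the patterns completes the proof. \hfill$\Box$

\medskip
\noindent{\bf Definition}: Let $C$ be a cycle of $G$ of length at least four. It is \emph{bad} if it consists of a $\sigma$-monotone path and the edge joining its ends. A vertex $v$ of $C$ is an \emph{apex} of $C$ if $C-v$ is a $\sigma$-monotone path. A vertex $v$ of a bad cycle $C$ is \emph{good for $C$} if it is not an apex of any cycle of $G$, and none of its neighbours outside $C$ lies on a bad cycle.

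\medskip
A cycle has at most four apexes. To see this, go round the cycle and fix one edge along which $\sigma$ increases and one along which it decreases. Every apex is an end of one of these two edges.

\begin{prop}\label{good}
Whp every bad cycle has a vertex that is good for it.
\end{prop}

\noindent{\bf Proof.} Let $q=\lceil4/\epsilon\rceil$, and assume the conclusion of Lemma \ref{unions} with $b=3q+2$. Let $C$ be a bad cycle, with vertices $v_1,\ldots,v_h$ in increasing order of colour. An \emph{attachment} is a subgraph of $G$ of one of two kinds:
\begin{enumerate}
\item a cycle that has an apex and meets $C$;
\item a bad cycle $C'$ together with an edge from $V(C)$ to $V(C')\setminus V(C)$.
\end{enumerate}
An attachment $A$ is connected, meets $C$, and is a union of at most three $\sigma$-monotone paths. It has at most $k+1$ vertices outside $C$, and each of them has degree at least two in $A$.

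Suppose that a graph $J$ contains $C$ but does not contain $A$. We claim that $\exc(J\cup A)\ge\exc(J)+1$. This is clear if $X=V(A)\setminus V(J)$ is empty. Otherwise the degrees in $A$ of the vertices of $X$ sum to at least $2|X|$, and some edge of $A$ has exactly one end in $X$. Hence more than $|X|$ edges of $A$ meet $X$, and the claim follows.

Start with $J_0=C$, and form $J_i$ from $J_{i-1}$ by adding an attachment not contained in $J_{i-1}$, as long as there is one. For $i\le q$, Lemma \ref{unions} gives
\begin{equation}\label{grow}
i\le\exc(J_i)<\Big(1-\frac\epsilon2\Big)\frac{h+i(k+1)}{k}.
\end{equation}
The right-hand side is at most $(1-\epsilon/2)(q+1)(1+1/k)<q$. So the process stops after fewer than $q$ steps, with a graph $J$ that contains every attachment and has excess less than $q$.

The graph $J$ is connected and has minimum degree at least two. It therefore has at most $2^{q+1}$ cycles, and at most $2q$ vertices of degree greater than two. A vertex of $C$ that is not good for $C$ is an apex of a cycle of $J$, or has degree greater than two in $J$. There are at most $K=2^{q+3}+2q$ such vertices, so we are done if $h>K$.

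If $h\le K$, then (\ref{grow}) fails for $i=1$, and hence $J=C$. The colours along the path $C-v_2=v_3\ldots v_hv_1$ first increase and then decrease, because $h\ge4$. So $v_2$ is not an apex of $C$, and it is good for $C$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{below}.} Assume the conclusion of Proposition \ref{good}. Start with $S=\emptyset$. While some bad cycle $C$ is disjoint from $S$, add to $S$ a vertex that is good for $C$. The vertices chosen earlier lie outside $C$ and on bad cycles, so none of them is adjacent to the new one. At the end, $S$ is an independent set that meets every bad cycle and contains no apex.

Order the vertices outside $S$ by colour, breaking ties arbitrarily, and place the vertices of $S$ after them. Suppose that $u_1\prec\dots\prec u_h$ is a monotone cycle with $h\ge4$. As $S$ is an independent final segment, $u_1,\ldots,u_{h-1}$ lie outside $S$, and so they form a $\sigma$-monotone path. Thus $u_h$ is an apex, which means that $u_h\notin S$. The cycle is then a bad cycle disjoint from $S$, a contradiction. \hfill$\Box$

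\section{Above the threshold: the lower bound}

The proof of Theorem \ref{lower} has two steps. Suppose that few edges are deleted and the vertices are ordered arbitrarily. We first peel off layers of vertices with few lower neighbours, and show that linearly many vertices survive more than $\ell$ rounds. Each survivor is reached by monotone paths from linearly many vertices. We then use a second round of exposure to close many of these paths into monotone cycles.

Assume (\ref{range}) and write $\theta=\theta(a)$. We may suppose that $\epsilon<\theta$. Let $x=\theta-\epsilon/2$, so that $\varphi(x)>a$, and fix $\gamma>0$ so small that
\begin{equation}\label{gam}
(1-4\gamma)\varphi(x)>a,\qquad(1-4\gamma)x>\theta-\epsilon .
\end{equation}
Put
$$k=\lceil(1+\gamma)\ell\rceil,\qquad m=\frac d{L_1},\qquad M=\frac{\gamma d}{40},\qquad\delta=\max\{m^{-1/2},\ell^{-1/2}\}.$$
Note that $m\to\infty$, $m^\ell=n$, $D=m\ln m$ and $\delta\to0$. Write $G=G(n,p)$ as the union of independent random graphs $G'=G(n,p')$ and $G''=G(n,\delta p)$, where $(1-p')(1-\delta p)=1-p$. Then $p'\sim p$. Being a subgraph of $G$, whp $G'$ has the three properties in Lemma \ref{typ}.

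\begin{lemma}\label{layers}
Whp $G'$ has the following properties.
\begin{enumerate}
\item[(a)] Any $k$ disjoint sets that cover at least $(1-\gamma)n$ vertices span, in total, more than $(1-4\gamma)x\,nD/2$ edges.
\item[(b)] Every set $Z$ of at least $\gamma n/5$ vertices spans at least $2M|Z|$ edges.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} For given sets as in (a), the total number of edges inside them is binomial. By convexity its mean is at least
$$p'\Big(\frac{(1-\gamma)^2n^2}{2k}-\frac n2\Big)\ge(1-4\gamma)\frac{nD}2 .$$
So these sets violate (a) with probability at most $\exp(-(1-4\gamma)\varphi(x)nD/2)$. By (\ref{par}) and (\ref{gam}), this is at most $\exp(-(1+\Omega(1))nL_2)$. There are at most $(k+1)^n\le\exp(nL_2)$ choices of the sets, which proves (a).

In (b) we have $2M|Z|\le p|Z|^2/4$, while the expected number of edges in $Z$ is $(1-o(1))p|Z|^2/2$. Hence (b) fails with probability at most $2^ne^{-\Omega(nd)}=o(1)$. \hfill$\Box$

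\begin{prop}\label{reach}
Suppose that $G'$ has the properties in Lemmas \ref{typ} and \ref{layers}. Let $F$ be any set of at most $(\theta-\epsilon)nD/2$ edges of $G'$, and let $\prec$ be any linear order on $[n]$. Then at least $\gamma^2n^2/1000$ pairs of vertices are joined by monotone paths in $G'-F$.
\end{prop}

\noindent{\bf Proof.} A \emph{lower neighbour} of $v$ is a neighbour $u\prec v$ in $G'-F$. Let $m_i=M$ for $1\le i\le4$, and $m_i=m$ for $5\le i\le k+4$. Define $W_0=[n]$ and
$$W_i=\{v\in W_{i-1}:v\textrm{ has at least }m_i\textrm{ lower neighbours in }W_{i-1}\}.$$
The layer $Z_i=W_{i-1}\setminus W_i$ spans at most $m_i|Z_i|$ edges of $G'-F$.

If $i\le4$ and $|Z_i|\ge\gamma n/5$, then by Lemma \ref{layers}(b) the set $Z_i$ spans at least $M|Z_i|=\Omega(nd)$ edges of $F$. This is impossible, as $|F|\le nd/(2\ell)$. So the first four layers cover fewer than $4\gamma n/5$ vertices. The other $k$ layers span in total at most
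$$mn+|F|\le(\theta-\epsilon+o(1))nD/2$$
edges of $G'$. By Lemma \ref{layers}(a) and (\ref{gam}), they cover fewer than $(1-\gamma)n$ vertices. Therefore $|W_{k+4}|\ge\gamma n/5$.

Fix $v\in W_{k+4}$ and put $S_{k+4}=\{v\}$. For $i=k+4,\ldots,1$, obtain $S_{i-1}$ from $S_i$ by adding all lower neighbours in $W_{i-1}$ of the vertices of $S_i$. Then $S_i\subseteq W_i$, and from every vertex of $S_0$ a monotone path leads to $v$. Counting edges by their upper ends, we see that at least $m_i|S_i|$ of the edges inside $S_{i-1}$ meet $S_i$.

If $|S_4|\le n/d^3$, then Lemma \ref{typ}(ii) gives $|S_{i-1}|\ge m|S_i|/2$ for every $i\ge5$. It follows that $|S_4|\ge(m/2)^k\ge n^{1+\gamma-o(1)}$, which is absurd. So $|S_4|>n/d^3$, and for $1\le i\le4$ Lemma \ref{typ}(iii) yields
$$M|S_i|\le2p|S_i||S_{i-1}|+4|S_{i-1}|\ln(ed^3).$$
Suppose that $|S_0|<M/(4p)$. Then the first term on the right is at most $M|S_i|/2$, and
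$$|S_{i-1}|\ge\frac{M|S_i|}{8\ln(ed^3)}\ge d^{3/4}|S_i|\qquad(1\le i\le4).$$
This gives $|S_0|>n$, again absurd. Hence $|S_0|\ge M/(4p)=\gamma n/160$. Summing over $v\in W_{k+4}$, we find at least $(\gamma n/5)(\gamma n/160-1)\ge\gamma^2n^2/1000$ pairs. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{lower}.} Condition on a graph $G'$ as in Proposition \ref{reach}. It has at most $nd$ edges. For $F$ and $\prec$ as in that proposition, let $P(F,\prec)$ be the set of non-edges of $G'$ whose ends are joined by a monotone path in $G'-F$. Then $|P(F,\prec)|\ge\gamma^2n^2/2000$. With probability $1-e^{-\Omega(\delta nd)}$, at least $\gamma^2\delta nd/4000$ of these pairs are edges of $G''$. By the choice of $\delta$, the number of possibilities for $F$ and $\prec$ is at most
$$(2e\ell)^{nd/(2\ell)}\,n!=e^{o(\delta nd)}.$$
So whp the same holds for all of them simultaneously.

Suppose now that $G-R$ is a cover graph, where $R$ is a set of at most $(\theta-\epsilon)nD/2$ edges. Take an order $\prec$ in which $G-R$ has no monotone cycle, and let $F=R\cap E(G')$. Every edge of $G''$ in $P(F,\prec)$ joins the ends of a monotone path of length at least two in $G-R$, and so it must belong to $R$. Thus $|R|=\Omega(\delta nd)$. But $|R|\le nd/(2\ell)=o(\delta nd)$, a contradiction. \hfill$\Box$

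\section{Above the threshold: the upper bound}

Assume (\ref{range}), fix $0<\gamma<1$, and let $k=\lfloor(1-\gamma)\ell\rfloor$ and $G=G(n,p)$. Denote by $Y_k(G)$ the least number of monochromatic edges in a colouring of the vertices of $G$ with $k$ colours. We first show that, once the monochromatic edges are gone, few further deletions are needed.

\begin{prop}\label{cut}
Whp $c(G)\le Y_k(G)+o(nD)$.
\end{prop}

\noindent{\bf Proof.} Fix any map $\sigma:[n]\to[k]$, and call a cycle $v_1\ldots v_h$ \emph{$\sigma$-monotone} if $\sigma(v_1)<\dots<\sigma(v_h)$. Such a cycle is determined by its vertex set. The expected number $\mu$ of these cycles in $G$ therefore satisfies
$$\mu\le\prod_{i=1}^k\big(1+p|\sigma^{-1}(i)|\big)\le(1+d/k)^k=n^{1-\gamma+o(1)},$$
where we used $\ln(1+d/k)\sim\ln D\sim\ln(d/L_1)=L_1/\ell$.

Let $u=\lceil4nL_2/(\gamma L_1)\rceil$. As in the disjointness lemma of Erd\H os and Tetali \cite{ET}, the expected number of families of $u$ edge-disjoint $\sigma$-monotone cycles is at most
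$$\mu^u/u!\le(e\mu/u)^u\le n^{-\gamma u/2}\le e^{-2nL_2}.$$
There are $k^n\le e^{nL_2}$ maps $\sigma$, so whp none of them has such a family.

Now choose $\sigma$ attaining $Y_k(G)$. Delete the monochromatic edges, and all edges of a maximal family of edge-disjoint $\sigma$-monotone cycles. When the vertices are ordered by colour, no monotone cycle remains. The cycles of the family have at most $ku$ edges, and $ku=o(nL_2)=o(nD)$ by (\ref{par}). \hfill$\Box$

\medskip
It remains to estimate $Y_k(G)$. This is a question on improper colourings, a subject in which the function $\varphi$ appears in the work of Kang and McDiarmid \cite{KM,KM2}. We give a direct proof of the estimate we need. It uses a weighted second moment, as do Achlioptas and Peres \cite{AP}, with truncated likelihood ratios as weights (compare \cite{AV}). The resulting probability is then boosted by concentration, following Frieze \cite{Fr}.

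\begin{lemma}\label{second}
Let $x\in(0,1)$ be fixed, with $\varphi(x)<(1-\gamma)a$. Then whp $Y_k(G)\le(x+o(1))nd/(2k)$.
\end{lemma}

\noindent{\bf Proof.} Whp any set of fewer than $k$ vertices meets at most $2dk$ edges, so we may assume that $n=ks$ for an integer $s$. The hypothesis forces $a>0$. Hence $\ln k\sim L_2$ and
\begin{equation}\label{ps}
ps=\frac dk\sim\frac{2\ln k}{(1-\gamma)a}.
\end{equation}

For a set $S$ of $j$ vertices spanning $e(S)$ edges, put
$$\Lambda_S=x^{e(S)}\Big(\frac{1-xp}{1-p}\Big)^{\binom j2-e(S)}.$$
This is a product of independent factors of mean one, one for each pair in $S$, and
\begin{equation}\label{sq}
E[\Lambda_S^2]=\Big(1+\frac{(1-x)^2p}{1-p}\Big)^{\binom j2}\le e^{pj^2}.
\end{equation}
Call $\sigma:[n]\to[k]$ \emph{balanced} if all its classes have size $s$, and let $\Lambda_\sigma$ be the product of $\Lambda_C$ over its classes $C$. Set $\eta=(\ln k)^{-1/3}$. Let $T_\sigma$ be the event that every subset $S$ of a class of $\sigma$ satisfies
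$$\Big|e(S)-xp\binom{|S|}2\Big|\le\eta ps^2.$$
Define $X$ to be the average of $\Lambda_\sigma{\bf 1}_{T_\sigma}$ over all balanced $\sigma$. If $X>0$, then $Y_k(G)\le(x+2\eta)nd/(2k)$.

Weighting by $\Lambda_\sigma$ changes the edge probability inside the classes of $\sigma$ from $p$ to $xp$. Since $\eta^2ps\to\infty$, the Chernoff bound in this new measure gives
$$E[X]\ge1-k2^s\cdot2e^{-\eta^2ps^2/2}=1-o(1).$$

We turn to the second moment. On $T_\sigma$, every $j$-element subset $S$ of a class satisfies
$$\ln\Lambda_S\le\Big(xp\binom j2-\eta ps^2\Big)\ln x+\binom j2\frac{(1-x)p}{1-p}\le h(j):=\frac{\varphi(x)pj^2}2+A\eta ps^2,$$
where $A$ depends only on $x$. Let $\sigma$ and $\tau$ be balanced, and call the $k^2$ intersections of their classes \emph{cells}. A pair of vertices that is not inside a cell contributes to at most one of $\Lambda_\sigma$ and $\Lambda_\tau$, with a factor of mean one. Therefore
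\begin{equation}\label{cells}
E[\Lambda_\sigma\Lambda_\tau{\bf 1}_{T_\sigma}{\bf 1}_{T_\tau}]\le\prod_{S\textrm{ a cell}}E\Big[\Lambda_S^2\,{\bf 1}_{\{\ln\Lambda_S\le h(|S|)\}}\Big].
\end{equation}
By (\ref{sq}) and $E[\Lambda_S]=1$, the factor of a cell of size $j$ is at most $\min\{e^{pj^2},e^{h(j)}\}$.

Fix constants $K$ and $\kappa$ with $ps\le K\ln k$ and
$$\max\Big\{\frac12,\frac{\varphi(x)}{(1-\gamma)a}\Big\}<\kappa<1.$$
If $j\le s/(2K)$, then $pj^2\le\kappa j\ln k$. If $s/(2K)<j\le s$, then by (\ref{ps})
$$h(j)\le j\Big(\frac{\varphi(x)}2+2KA\eta\Big)ps\le\kappa j\ln k.$$
So the factor of a cell of size $j$ is always at most $k^{\kappa j}$. Let $j_0=esk^{\kappa-1}$. As $pj_0=o(1)$, the cells of size at most $j_0$ contribute together at most $e^{pj_0n}=e^{o(n)}$ to (\ref{cells}). Define $f(j)=1$ for $j\le j_0$, $f(j)=k^{\kappa j}$ for $j_0<j\le s$, and $f(j)=0$ for $j>s$. We obtain
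$$E[X^2]\le e^{o(n)}\,E\Big[\prod_{i,i'}f(n_{ii'})\Big],$$
where $(n_{ii'})$ is the matrix of cell sizes of two independent, uniformly chosen balanced maps.

The law of this matrix is proportional to $1/\prod n_{ii'}!$ on the matrices whose row and column sums all equal $s$. It is thus the law of $k^2$ independent Poisson variables of mean $s/k$, conditioned on these sums. The row sums are correct with probability at least $(e\sqrt s)^{-k}$. Given that they are, the column sums are multinomial, and take their most likely value $(s,\ldots,s)$ with probability at least $(n+1)^{-k}$. So the conditioning event has probability at least $n^{-2k}$. For a Poisson variable $\xi$ of mean $s/k$ we have $\Pr[\xi=j]\le(es/(kj))^j$, whence
$$E[f(\xi)]\le1+\sum_{j_0<j\le s}(j_0/j)^j\le1+s\le n.$$
Since $k\le\ln n$, we conclude that $E[X^2]\le e^{o(n)}n^{2k+k^2}=e^{o(n)}$. By the Cauchy--Schwarz inequality,
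\begin{equation}\label{small}
\Pr\Big[Y_k(G)\le(x+2\eta)\frac{nd}{2k}\Big]\ge\frac{E[X]^2}{E[X^2]}\ge e^{-o(n)}.
\end{equation}

To boost this probability, consider
$$Y'(G)=\min_{U\subseteq[n]}\Big(Y_k(G-U)+\frac{2d}k|U|\Big).$$
Clearly $Y'\le Y_k$. Equality holds when the maximum degree is at most $2d$, because the vertices of $U$ can be restored one at a time, each to the class where it has the fewest neighbours. Altering the edges at one vertex changes $Y'$ by at most $2d/k$, since that vertex can be added to $U$. For every fixed $\beta>0$, inequality (\ref{bd}) therefore gives
$$\Pr\big[|Y'-E[Y']|\ge\beta nd/k\big]\le2e^{-\beta^2n/2}.$$
Comparison with (\ref{small}) shows that $E[Y']\le(x+o(1))nd/(2k)$. A second application of the same bound, together with Lemma \ref{typ}(i), proves the lemma. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{upper}.} Note that $d/k\sim D/(1-\gamma)$. Suppose first that $a=0$, so that $\theta(a)=1$. A random colouring shows that $Y_k(G)\le e(G)/k$, which is whp $(1+o(1))nd/(2k)$. The theorem follows from Proposition \ref{cut} on choosing $\gamma$ with $1/(1-\gamma)<1+\epsilon$.

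If $a>0$, then $\theta(a)<1$. Choose $x$ with $\theta(a)<x<\min\{1,\theta(a)+\epsilon\}$, so that $\varphi(x)<a$. Then choose $\gamma$ so small that $\varphi(x)<(1-\gamma)a$ and $x/(1-\gamma)<\theta(a)+\epsilon$. By Proposition \ref{cut} and Lemma \ref{second}, whp
$$c(G)\le\Big(\frac x{1-\gamma}+o(1)\Big)\frac{nD}2\le(\theta(a)+\epsilon)\frac{nD}2 ,$$
as required. \hfill$\Box$

\end{document}
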